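\documentclass[reprint,amsmath,amssymb]{revtex4-1}
\newcommand{\im}{\mathrm{i}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Universality classes of the non-equilibrium Hall conductance in Floquet topological insulators at arbitrary driving frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the singularities of the long-time Hall conductance after a quench in a Floquet topological insulator. The results are exact in the driving frequency and hold for any number of bands and any quasi-energy gap, including the $\pi$-gap. Generic transitions of lattices with or without space-time rotation symmetry fall into three classes. For initial states that are analytic near the gap closing, the singularity in the signed gap $m$ is $m\ln|m|$ at conic closings, $m\ln|m|$ together with a kink at quadratic closings, and a one-sided power $|m|^{3/2}$ at cubic closings. We give the amplitudes explicitly and show that they depend on the micromotion. For gapless initial states we obtain the exact jump at a symmetry-pinned cone and show that the known high-frequency value is its upper bound. All three types of closing occur in the circularly driven honeycomb lattice.
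\end{abstract}

\maketitle

\section{Introduction}

The Hall conductance of a band insulator is fixed by the Chern number of its filled bands \cite{tknn}, which can be non-zero without a net magnetic field \cite{haldane}. Periodic driving offers a way to control this invariant \cite{oka} and has been used to realize Chern bands with ultracold fermions \cite{jotzu}. The resulting Floquet topological insulators have an additional gap at the edge of the quasi-energy zone, the $\pi$-gap, which can close independently of the usual one \cite{rudner}.

Switching on the drive in a closed system leaves the Floquet bands partially filled. At long times the Hall conductance is then an integral of the Berry curvature weighted by the occupation numbers, and it is no longer quantized \cite{dehghani,unal,caio}. It still detects topological transitions through its non-analytic behavior. For static two-band models, Wang, Schmitt, and Kehrein found a logarithmically divergent derivative at conic gap closings \cite{wk,wsk}. Schmitt and Wang \cite{sw} extended this law to driven two-band models, using the first order of the high-frequency expansion. They also found a jump of $\pi e^2/2h$ when the driven honeycomb lattice starts from its gapless ground state. Their analysis excludes the $\pi$-gap and leaves open the transitions at the zone center and those that depend on the frequency. Closings at the zone center need not be conic \cite{kundu}.

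In this work we treat all generic transitions, at any frequency and for any number of bands. The starting point is an exact representation of the singular part of the Hall conductance, eq.~\eqref{eq:master}. Let $2|m|$ be the direct gap at the closing point. For initial states that are analytic near that point, the leading singularities are
\begin{align}
\text{conic:}&\quad m\ln|m|\ ,\nonumber\\
\text{quadratic:}&\quad m\ln|m|\ \text{ and }\ |m|\ ,\nonumber\\
\text{cubic:}&\quad |m|^{3/2}\ \text{on one side only}\ .
\label{eq:summary}
\end{align}
The Chern number changes by one, two, and three, respectively. At a cubic closing the Hall conductance is continuously differentiable, so a topological transition need not produce a divergent derivative. For cones the logarithm survives at all frequencies and in the $\pi$-gap, but its prefactor is not determined by the Floquet Hamiltonian and the initial state alone. For gapless initial states, the jump found in Ref.~\cite{sw} is the largest possible one.

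Section~\ref{sec:background} fixes the setting and recalls the known laws. Section~\ref{sec:results} derives the results and applies them to the honeycomb lattice, and section~\ref{sec:discussion} discusses their scope.

\section{Background}\label{sec:background}

\subsection{Model Hamiltonian}

We consider non-interacting fermions on a two-dimensional lattice with an $N\times N$ Bloch Hamiltonian $H(\vec k,t;\lambda)$ of period $T=2\pi/\omega$. We assume that $H$ is bounded and piecewise continuous in $t$. It is real analytic in $\vec k$ and in the control parameter $\lambda$, uniformly in $t$. This allows finite-range or exponentially decaying hopping. The parameter can be the driving amplitude, a static coupling or, after rescaling time, the frequency.

Our main example is the honeycomb lattice of Ref.~\cite{sw}, with unit hopping and unit bond length. Here $H=d_x\sigma^x+d_y\sigma^y$ with
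\begin{align}
d\equiv d_x+\im d_y=-\sum_{j=1}^3e^{\im(\vec k-\vec A(t))\cdot\vec\delta_j}\ ,
\label{eq:honey}
\end{align}
where $\vec A(t)=A(\sin\omega t,\cos\omega t)$. The bond vectors $\vec\delta_j$ have polar angles $\vartheta_j=\pi/3,-\pi/3,\pi$.

\subsection{Periodic driving and Floquet formalism}

An overline denotes the average over one period. The Floquet modes $\phi_\alpha(t)$ are the eigenvectors of $Q=H-\im\partial_t$ on the space of $T$-periodic functions with scalar product $\overline{\langle\phi|\chi\rangle}$ \cite{sambe}. The eigenvalues of $Q$ are the quasi-energies.

The operator $Q$ is self-adjoint with compact resolvent, and its domain does not depend on $(\vec k,\lambda)$. The spectral projector of an isolated group of eigenvalues is therefore analytic in $(\vec k,\lambda)$, also in the graph norm \cite{kato}. In particular, analyticity is preserved by evaluation at a fixed time.

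At a transition $\lambda=\lambda_c$ we assume that bands touch in pairs at finitely many momenta and that the spectrum is otherwise simple. The quasi-energy of the touching is arbitrary. A closing of the $\pi$-gap is a touching of one band with a replica of another, and needs no separate treatment.

\subsection{Non-equilibrium Hall conductance}

Let $\rho(\vec k;\lambda)$, with $0\le\rho\le1$, be the one-particle density matrix at the time $t^*$ from which the drive is periodic. As in Ref.~\cite{sw}, we study the Hall conductance obtained from linear response after dephasing \cite{oka,dehghani}. In units of $e^2/h$ and for $\lambda\ne\lambda_c$ it is
\begin{align}
\sigma_{xy}=\frac1{2\pi}\int_{BZ}d^2k\sum_{\alpha=1}^Nf_\alpha\bar F_\alpha\ ,
\label{eq:hall}
\end{align}
with
\begin{align}
f_\alpha&=\langle\phi_\alpha(t^*)|\rho|\phi_\alpha(t^*)\rangle\ ,\\
\bar F_\alpha&=2\operatorname{Im}\overline{\langle\partial_y\phi_\alpha|\partial_x\phi_\alpha\rangle}\ .
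\end{align}
Here $\partial_j=\partial/\partial k_j$. We take eq.~\eqref{eq:hall} as the definition of the observable.

We assume that $\rho$ is analytic in $\lambda$, uniformly in $\vec k$. For a sudden quench it does not depend on $\lambda$ at all. We call $\rho$ \emph{regular} at $\vec k_0$ if it is jointly analytic near $(\vec k_0,\lambda_c)$. Thermal states are regular, and so are filled bands or Floquet bands that are separated from the empty ones at $\vec k_0$. Regularity survives any analytic ramp of finite duration, even across gap closings, because the Dyson series of the propagator converges uniformly.

\subsection{Known non-analytic behavior}

Consider a quench $A_i\to A_f$ in the model \eqref{eq:honey} at high frequency, close to a gap closing at the $K$-points. Denote the initial and final masses by $m_i$ and $m$, with the sign of $m$ chosen so that the Chern number increases with $m$. According to Ref.~\cite{sw}, each cone contributes
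\begin{align}
-\frac{J_0(A_i)}{2J_0(A_f)|m_i|}\,m\ln|m|
\label{eq:known}
\end{align}
if $m_i\neq0$, where $J_\mu$ denotes a Bessel function. For $A_i=0$ each cone contributes a jump of height $\pi/4$.

Following Refs.~\cite{wk,wsk}, we isolate a small disc $\mathcal D$ around each closing point $\vec k_0$. The rest of the Brillouin zone contributes an analytic function of $\lambda$, and the contributions of different discs add. We write $\sigma_{xy}\simeq\ldots$ for the contribution of one disc, up to a function analytic at $\lambda_c$.

\section{Results}\label{sec:results}

\subsection{Time-averaged Berry curvature and occupation numbers}

Choose an analytic orthonormal basis of the spectral subspace of $Q$ that belongs to the two touching bands. Write it as the columns of an $N\times2$ matrix $W(\vec k,t;\lambda)$. Then $W^\dagger W=1$ at every time (appendix~\ref{app:frame}). We define three real vectors $\vec h$, $\vec b_j$, and $\vec s$ by
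\begin{align}
\overline{W^\dagger QW}&=\epsilon_0+\vec h\cdot\vec\sigma\ ,\\
\im\,\overline{W^\dagger\partial_jW}&=\alpha_j+\tfrac12\vec b_j\cdot\vec\sigma\ ,\\
W^\dagger(t^*)\rho W(t^*)&=f_0-\tfrac12\vec s\cdot\vec\sigma\ .
\end{align}
The vector $\vec h$ gives the exact effective Hamiltonian of the pair. The connection $\vec b_j$ contains the micromotion and the coupling to the other bands. The Bloch vector $\vec s$ describes the initial state and obeys $|\vec s|\le1$. We also introduce
\begin{align}
D_j&=\partial_j+\vec b_j\times\ ,\\
\vec B&=\partial_x\vec b_y-\partial_y\vec b_x+\vec b_x\times\vec b_y\ .
\end{align}
Under a change of basis the vectors $\vec h$, $\vec s$, $\vec B$ and their derivatives $D_j$ rotate together.

The two Floquet modes are $\phi_\pm=W\chi_\pm$, where $\chi_\pm$ are the eigenvectors of $\hat h\cdot\vec\sigma$ and $\hat h=\vec h/|\vec h|$. Their occupations are $f_\pm=f_0\mp\vec s\cdot\hat h/2$. Their time-averaged Berry connection equals that of $\chi_\pm$ plus $\alpha_j\pm\vec b_j\cdot\hat h/2$. Hence
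\begin{align}
\bar F_\pm=\partial_x\alpha_y-\partial_y\alpha_x\mp F/2\ ,
\end{align}
with
\begin{align}
F&=\hat h\cdot(\partial_x\hat h\times\partial_y\hat h)-\partial_x(\vec b_y\cdot\hat h)+\partial_y(\vec b_x\cdot\hat h)\nonumber\\
&=\hat h\cdot(D_x\hat h\times D_y\hat h)-\hat h\cdot\vec B\ .
\label{eq:F}
\end{align}
The terms with $\alpha_j$ and the remaining bands give analytic contributions, so
\begin{align}
\sigma_{xy}\simeq\frac1{4\pi}\int_{\mathcal D}d^2k\,(\vec s\cdot\hat h)F\ .
\label{eq:pair}
\end{align}

For regular $\rho$ this integral can be made less singular. The vector $D_x\hat h\times D_y\hat h$ is parallel to $\hat h$, which gives
\begin{align}
(\vec s\cdot\hat h)F=\vec s\cdot(D_x\hat h\times D_y\hat h)-(\vec s\cdot\hat h)(\vec B\cdot\hat h)\ .
\end{align}
From $[D_x,D_y]\hat h=\vec B\times\hat h$ we also have
\begin{align}
2D_x\hat h\times D_y\hat h&=D_x(\hat h\times D_y\hat h)-D_y(\hat h\times D_x\hat h)\nonumber\\
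&\quad-\vec B+\hat h(\hat h\cdot\vec B)\ .
\end{align}
We insert this identity and integrate by parts. The boundary term is analytic because $\vec h\ne0$ on $\partial\mathcal D$, and the integral of $\vec s\cdot\vec B$ is analytic as well. Using $\hat h\times D_j\hat h=\vec h\times D_j\vec h/|\vec h|^2$, we obtain
\begin{align}
\sigma_{xy}\simeq\frac1{8\pi}\int_{\mathcal D}d^2k\,\frac{\mathcal N}{|\vec h|^2}\ ,
\label{eq:master}
\end{align}
where
\begin{align}
\mathcal N&=D_y\vec s\cdot(\vec h\times D_x\vec h)-D_x\vec s\cdot(\vec h\times D_y\vec h)\nonumber\\
&\quad-(\vec s\cdot\vec h)(\vec B\cdot\vec h)\ .
\end{align}
Both $\mathcal N$ and $|\vec h|^2$ are analytic, and no expansion in $1/\omega$ has been made.

\subsection{Generic gap closing points}\label{sec:generic}

At a momentum without symmetry, $\vec h=0$ imposes three conditions on the three variables $(k_x,k_y,\lambda)$. At a generic solution the Jacobian of $\vec h$ with respect to these variables is invertible. We call such a closing \emph{conic}.

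Other closings become generic at momenta that are invariant under a rotation $R$ by $2\pi/n$, with $n=2,3,4,6$. In a driven lattice the rotation may be accompanied by a time shift \cite{morimoto}. With $\vec q=\vec k-\vec k_0$ we assume
\begin{align}
H(\vec k_0+R\vec q,t+\tau)=VH(\vec k_0+\vec q,t)V^\dagger\ ,
\label{eq:sym}
\end{align}
where $V$ is a constant unitary, $V^n=1$, and $n\tau\in T\mathbb Z$. Ordinary rotations have $\tau=0$.

The symmetry eigenvalues of the two touching modes differ by a factor $e^{2\pi\im\ell/n}$, and we order the modes so that $0\le\ell\le n/2$. In the basis of appendix~\ref{app:frame}, $h_z$ is invariant under $R$, while $h_x+\im h_y$ acquires this factor.

For $\ell=0$ a degeneracy at $\vec k_0$ imposes three conditions on $\lambda$ and is not generic. For $\ell\ne0$ the only condition is that $m=h_z(\vec k_0;\lambda)$ vanishes. With $q_\pm=q_x\pm\im q_y$, the leading allowed terms are
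\begin{align}
h_x+\im h_y=aq_+^\ell+a'q_-^\ell\ ,
\label{eq:normal}
\end{align}
where $a'=0$ unless $n=2\ell$. For $\ell\ge2$ we also have $h_z=m-c\,q^2+\ldots$. These are the normal forms known for multi-Weyl points \cite{fang}. They leave three possibilities:
\begin{center}
\begin{tabular}{lccc}
\hline
closing & $\ell$ & $n$ & Chern number jump\\
\hline
conic & 1 & $2,3,4,6$ & $\pm1$\\
quadratic & 2 & $4,6$ & $\pm2$\\
cubic & 3 & $6$ & $\pm3$\\
\hline
\end{tabular}
\end{center}
We assume the non-degeneracy conditions $dm/d\lambda\ne0$ and $|a|\ne|a'|$, and in the cubic case also $c\neq0$. We use $m$ as the control parameter, and $a,a',c$ denote values at $m=0$.

For $\ell=2,3$ we use polar coordinates $u=q^2$ and $\varphi$. We take $W$ parallel transported along rays from $\vec k_0$, so that
\begin{align}
D_u=\partial_u\ ,\qquad \vec b_\varphi=\frac12\int_0^udu'\,\vec B\ .
\label{eq:radial}
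\end{align}
The initial state need not respect the symmetry. However, eq.~\eqref{eq:master} is linear in $\vec s$ and all its other ingredients are symmetric. We may therefore replace $\vec s$ by its average over the rotation group, which transforms like $\vec h$.

Define $g(\varphi)>0$ and $\psi(\varphi)$ by $ge^{\im\psi}=ae^{\im\ell\varphi}+a'e^{-\im\ell\varphi}$, and let $\vec e_\psi=(\cos\psi,\sin\psi,0)$. Denoting the $xy$-components by $\perp$, symmetry gives
\begin{align}
\vec h_\perp&=u^{\ell/2}\,[\,g\,\vec e_\psi+\mathcal O(u,m)]\ ,\nonumber\\
h_z&=m-cu+\mathcal O(u^2,um)\ ,\nonumber\\
\vec s_\perp&=u^{\ell/2}\,[\,\vec p_\perp(\varphi)+\mathcal O(u,m)]\ ,\nonumber\\
s_z&=s_0+s_2u+\mathcal O(u^2,m)\ ,\nonumber\\
\vec B_\perp&=\mathcal O(u^{\ell/2})\ ,\qquad B_z=B_0+\mathcal O(u,m)\ .
\label{eq:taylor}
\end{align}
The $z$-components depend on $\varphi$ only from order $u^{n/2}$ on. We abbreviate $p_1=\vec p_\perp\cdot\vec e_\psi$. Equation~\eqref{eq:master} becomes
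\begin{align}
\sigma_{xy}&\simeq\frac1{8\pi}\int_0^{2\pi}d\varphi\int_0^{u_0}du\,\frac ME\ ,
\label{eq:polar}
\end{align}
with $E=\vec h\cdot\vec h$ and
\begin{align}
M&=D_\varphi\vec s\cdot(\vec h\times\partial_u\vec h)-\partial_u\vec s\cdot(\vec h\times D_\varphi\vec h)\nonumber\\
&\quad-\tfrac12(\vec s\cdot\vec h)(\vec B\cdot\vec h)\ .
\label{eq:M}
\end{align}
Since $n$ is even, $M=\mathcal N/2$ and $E$ are even in $\vec q$. At fixed $\varphi$ they are therefore analytic in $(u,m)$.

\subsection{Universal behavior at the phase transition}

We evaluate the radial integrals with the following formula, proved in appendix~\ref{app:residue}. Let $M$ and $E$ be analytic, let $E(u,0)$ vanish only at $u=0$, and suppose that for small real $m\neq0$ the zeros $u_\nu$ of $E$ are simple and do not lie on $[0,u_0]$. Then
\begin{align}
\int_0^{u_0}du\,\frac ME=-\sum_\nu r_\nu\Log(-u_\nu)+\text{analytic}\ .
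\label{eq:residue}
\end{align}
Here $r_\nu$ is the residue of $M/E$ at $u_\nu$ and $\Log$ is the principal branch. In the first three cases below, $\rho$ is regular at $\vec k_0$.

\subsubsection{Conic gap closings}

No symmetry is needed in this case. Let $\vec k_*(\lambda)$ be the non-degenerate minimum of $|\vec h|^2$. At this point set
\begin{align}
\vec v_j=\partial_j\vec h\ ,\qquad J=|\vec v_x\times\vec v_y|\ ,\qquad\vec e=\vec v_x\times\vec v_y/J\ .
\end{align}
At the minimum $\vec h$ is orthogonal to both $\vec v_j$, so $\vec h=m\vec e$. This defines an analytic function $m(\lambda)$ with $dm/d\lambda=\vec e\cdot\partial_\lambda\vec h\ne0$ at $\lambda_c$. The Chern number of the lower band of the pair increases by one as $m$ becomes positive.

Let $\vec v^{\,x}=\vec v_y\times\vec e/J$ and $\vec v^{\,y}=\vec e\times\vec v_x/J$ be the dual basis. At $\vec k_*$ we have $D_j\vec h=\vec v_j+\mathcal O(m)$, and thus $\mathcal N=mJ\kappa+\mathcal O(m^2)$ with
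\begin{align}
\kappa=\sum_{j=x,y}\vec v^{\,j}\cdot\big(\partial_j\vec s+\vec b_j\times\vec s\,\big)\Big|_{\vec k_0,\lambda_c}\ .
\label{eq:kappa}
\end{align}

The analytic Morse lemma with parameters provides coordinates $\vec y(\vec k,m)$ in which $|\vec h|^2=y^2+m^2$ exactly. Their Jacobian at $\vec y=0$ is $J+\mathcal O(m)$. The part of $\mathcal D$ with $y^2>u_0$ contributes an analytic function. In the remaining part, the angular average of $\mathcal N$ divided by the Jacobian is an analytic function $\bar{\mathcal N}(u,m)$ of $u=y^2$, with $\bar{\mathcal N}(0,m)=\kappa m+\mathcal O(m^2)$. Equation~\eqref{eq:residue} gives
\begin{align}
\sigma_{xy}\simeq\frac18\int_0^{u_0}du\,\frac{\bar{\mathcal N}(u,m)}{u+m^2}\simeq-\frac18\bar{\mathcal N}(-m^2,m)\ln m^2\ .
\end{align}
We conclude that
\begin{align}
\sigma_{xy}\simeq X(m)\,m\ln|m|\ ,\qquad X(0)=-\frac\kappa4\ ,
\label{eq:conic}
\end{align}
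with $X$ real analytic. The amplitude is the covariant divergence of the initial Bloch vector. For $\omega\to\infty$ in the model \eqref{eq:honey} one has $\vec b_j\to0$ and $\kappa=2J_0(A_i)/(J_0(A_f)|m_i|)$, which reproduces eq.~\eqref{eq:known}.

At finite frequency the second term in eq.~\eqref{eq:kappa} can dominate. To see this, take $t^*=0$ and the drive with propagator $W(t)e^{-\im\vec h\cdot\vec\sigma t}$, where
\begin{align}
W&=\exp\big[-\tfrac\im2\theta(t)(\sigma^y\sin k_x-\sigma^x\sin k_y)\big]\ ,\\
\vec h&=(\sin k_x,\ \sin k_y,\ m+2-\cos k_x-\cos k_y)\ .
\end{align}
Here $\theta$ is smooth and periodic, $\theta(0)=0$, and $\omega>2\max|\vec h|$. Let $\rho=(1-\sigma^z)/2$, so that $\vec s=\vec e_z$. At $\vec k=0$ we have $\vec b_x=\bar\theta\vec e_y$ and $\vec b_y=-\bar\theta\vec e_x$, and therefore $\kappa=2\bar\theta$. The initial state and the stroboscopic evolution do not depend on $\theta$, yet the amplitude of the logarithm can take any real value.

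\subsubsection{Quadratic gap closings}

For $\ell=2$ define
\begin{align}
\vec w=g\vec e_\psi-c\vec e_z\ ,\quad\vec p=\vec p_\perp+s_2\vec e_z\ ,\quad\zeta=-c+\im g\ .
\end{align}
A prime on a function of $\varphi$ denotes its derivative. To first order in $(m,u)$, eqs.~\eqref{eq:radial} and \eqref{eq:taylor} give $\vec h=m\vec e_z+u\vec w$, $D_\varphi\vec h=u\vec w'$, and $D_\varphi\vec s=u\vec p\,'$. Up to terms of third order we thus have $E=(m+\zeta u)(m+\zeta^*u)$ and $M=P(m,u)$, where
\begin{align}
P(m,u)&=mu\,\big[\vec p\,'\cdot(\vec e_z\times\vec w)-\vec p\cdot(\vec e_z\times\vec w')\big]\nonumber\\
&\quad-u^2\,\vec p\cdot(\vec w\times\vec w')-\tfrac12s_0B_0(m-cu)^2\ .
\end{align}

Apply the implicit function theorem to $E(mx,m)/m^2$. The two zeros of $E$ are $u_+=mx(m)$ and its complex conjugate, with $x$ analytic and $x(0)=-1/\zeta$. The residue at $u_+$ is $m\,r(m)$, with $r$ analytic and
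\begin{align}
r(0)=\frac{P(1,-1/\zeta)}{\zeta-\zeta^*}=\frac{P(\zeta,-1)}{2\im g\zeta^2}\ .
\end{align}
Since $-x$ lies in the lower half plane,
\begin{align}
\Log(-u_+)=\Log(-x)+\ln|m|+\im\pi\Theta(-m)\ ,
\end{align}
where $\Theta$ is the step function. The first term is analytic. We add the conjugate zero and use $m\Theta(-m)=(m-|m|)/2$. With $Z(m)=-\frac1{4\pi}\int d\varphi\,r(m)$, eqs.~\eqref{eq:polar} and \eqref{eq:residue} yield
\begin{align}
\sigma_{xy}\simeq\operatorname{Re}Z(m)\;m\ln|m|+\frac\pi2\operatorname{Im}Z(m)\;|m|\ .
\label{eq:quadratic}
\end{align}
The function $Z$ is analytic, and
\begin{align}
Z(0)=\frac\im{8\pi}\int_0^{2\pi}d\varphi\,\frac{P(\zeta,-1)}{g\zeta^2}\ .
\end{align}

For $n=6$ both $g$ and $p_1$ are constant and $\psi'=2$. Then
\begin{align}
P=4gp_1mu-2g(gs_2+cp_1)u^2-\tfrac12s_0B_0(m-cu)^2\ ,
\end{align}
which gives
\begin{align}
Z(0)=\frac{\im\,\big[p_1(c-2\im g)-g(s_2-s_0B_0/4)\big]}{2(c-\im g)^2}\ .
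\end{align}
The real and imaginary parts can be varied independently through the initial state. In contrast to the conic case, the derivative of $\sigma_{xy}$ has a finite step in addition to the logarithm.

\subsubsection{Cubic gap closings}

For $\ell=3$ the term $cu$ in $h_z$ dominates $|\vec h_\perp|\sim u^{3/2}$. If $m/c>0$, the bands almost touch on the ring $u=m/c$. If $m/c<0$, there is no such ring. This asymmetry determines the singularity.

We replace $M$ by $\tilde M=M+\frac12s_zB_zE$, which changes the integral by an analytic function. Count $u$ and $m$ as first order. By eqs.~\eqref{eq:radial} and \eqref{eq:taylor}, the transverse parts of $D_\varphi\vec s$ and $\vec h\times\partial_u\vec h$ are of order $3/2$. The transverse parts of $\partial_u\vec s$ and $\vec h\times D_\varphi\vec h$ are of order $1/2$ and $5/2$. The $z$-components of $D_\varphi\vec s$ and $\vec h\times D_\varphi\vec h$ are of order three. The last term of eq.~\eqref{eq:M} combines with $\frac12s_zB_zE$ to $\frac12s_0B_0|\vec h_\perp|^2$, up to fourth order.

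Hence $\tilde M$ starts at third order. On the ring $m=cu$ its cubic part is $M_3u^3$, with
\begin{align}
M_3=g\,\big[c\,\vec p_\perp{}'\cdot(\vec e_z\times\vec e_\psi)-gs_2\psi'+\tfrac12gs_0B_0\big]\ .
\end{align}

Write $E=h_z^2+u^3\tilde g^2$, where $\tilde g$ is analytic and equals $g$ at $u=m=0$. Substitute $m=c\xi^2$ and $u=\xi^2x$. Near $x=1$,
\begin{align}
\frac E{\xi^4}=\Big(\frac{h_z}{\xi^2}+\im\xi x^{3/2}\tilde g\Big)\Big(\frac{h_z}{\xi^2}-\im\xi x^{3/2}\tilde g\Big)\ ,
\end{align}
with $h_z/\xi^2=c(1-x)+\mathcal O(\xi^2)$. By the implicit function theorem, the two zeros are $u_\pm=\xi^2x(\pm\xi)$, where $x$ is analytic and
\begin{align}
x(\xi)=1+\im\xi g/c+\mathcal O(\xi^2)\ .
\end{align}
At $u_+$ we have $\partial_uE=2\im cg\xi^3+\mathcal O(\xi^4)$ and $\tilde M=M_3\xi^6+\mathcal O(\xi^7)$. The residues are therefore $r(\pm\xi)$, with the analytic function
\begin{align}
r(\xi)=\frac{M_3}{2\im cg}\,\xi^3+\mathcal O(\xi^4)\ .
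\end{align}

For $m/c<0$ both zeros are negative, and $\Log(-u_\pm)=\ln|m/c|+\Log x(\pm\xi)$. For $m/c>0$ we take $\xi>0$. The zeros then lie on opposite sides of the positive real axis, which adds $\mp\im\pi\sgn c$ to these logarithms. The sum $\sum_\pm r(\pm\xi)\Log x(\pm\xi)$ is even in $\xi$ and thus analytic in $m$. The singular part of the radial integral is
\begin{align}
&-[r(\xi)+r(-\xi)]\ln|m|\nonumber\\
&\quad+\im\pi\sgn(c)\,\Theta(m/c)\,[r(\xi)-r(-\xi)]\ .
\end{align}
The first bracket is $m^2$ times an analytic function of $m$, and the second is $\xi^3$ times such a function. Integration over $\varphi$ gives
\begin{align}
\sigma_{xy}\simeq Y(m)\,\Theta\Big(\frac mc\Big)\Big|\frac mc\Big|^{3/2}+\tilde X(m)\,m^2\ln|m|\ ,
\label{eq:cubic}
\end{align}
with $Y$ and $\tilde X$ real analytic. The leading amplitude is $Y(0)=\frac1{8|c|}\int d\varphi\,M_3/g$. After integrating its first term by parts,
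\begin{align}
Y(0)=\frac1{8|c|}\int_0^{2\pi}d\varphi\,\big[(cp_1-gs_2)\psi'+\tfrac12gs_0B_0\big]\ .
\label{eq:Y}
\end{align}
Since $\psi'$ has a fixed sign, $Y(0)$ depends non-trivially on $s_2$ and is generically non-zero. The first derivative of $\sigma_{xy}$ is continuous, while the second diverges as $|m|^{-1/2}$ on the side of the ring.

\subsubsection{Quenching from a gapless initial state}

An initial Dirac point matters only if it coincides with the closing point. Symmetry enforces this when both sit at an invariant momentum. We therefore consider a closing with $\ell=1$, for which
\begin{align}
\vec h=\vec y+m\vec e+\mathcal O(q^2,mq)\ ,\qquad\vec y=q_x\vec v_x+q_y\vec v_y\ .
\end{align}
In place of regularity we assume that $\vec s$ tends to a direction-dependent limit $\vec s_*(\hat y)$ as $(q,m)\to0$.

We return to eq.~\eqref{eq:pair}. The first line of eq.~\eqref{eq:F} gives
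\begin{align}
F=\frac{mJ}{|\vec h|^3}+\mathcal O(|\vec h|^{-1})\ ,
\end{align}
and $|\vec h|$ is bounded below by a multiple of $q+|m|$. The remainder is thus dominated by a multiple of $1/q$, which is integrable. Its contribution has the same limit on both sides of the transition.

In the first term we rescale $\vec y\to|m|\vec y$. The integrand is then dominated by a multiple of $(1+y)^{-3}$, and for $m\to0^\pm$ the integral tends to
\begin{align}
\pm\frac1{4\pi}\int d^2y\,\frac{\vec s_*\cdot(\vec y\pm\vec e\,)}{(1+y^2)^2}\ .
\end{align}
The terms with $\vec e$ cancel in the difference of the two limits. With $\int_0^\infty dy\,y^2/(1+y^2)^2=\pi/4$, the jump is
\begin{align}
\Delta\sigma_{xy}=\frac\pi4\,\big\langle\vec s_*\cdot\hat y\big\rangle\ ,
\label{eq:jump}
\end{align}
where the average is over the direction of $\vec y$.

Since $|\vec s_*|\le1$, each cone obeys the sharp bound
\begin{align}
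|\Delta\sigma_{xy}|\le\pi/4\ .
\end{align}
Equality holds only if $\vec s_*=\hat y$ or $\vec s_*=-\hat y$ almost everywhere, that is, if the initial cone is aligned with the final one at time $t^*$.

\subsection{The driven honeycomb lattice}

The model \eqref{eq:honey} satisfies eq.~\eqref{eq:sym} at the zone center $\Gamma$, with $n=6$, $V=\sigma^x$, and $\tau=-T/6$. At the $K$-points it has $n=3$. We start from the undriven ground state, which is regular except at the $K$-points. The calculations for this section are in appendix~\ref{app:honey}.

At the $K$-points the closings have $\ell=1$, and eq.~\eqref{eq:jump} applies to each valley. The micromotion tilts the final cone relative to the initial one. For large $\omega$ and $J_0(A)\neq0$, the total jump averaged over $t^*$ has magnitude
\begin{align}
\frac\pi2\bigg[1-\frac9{\omega^2}\sum_{\mu\ge1,\ 3\nmid\mu}\frac{J_\mu(A)^2}{\mu^2}+\mathcal O(\omega^{-3})\bigg]\ .
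\label{eq:jumpHF}
\end{align}
The value $\pi/2$ of Ref.~\cite{sw} is thus approached from below.

For weak driving the $\pi$-gap closes at $\Gamma$ near $\omega=6$. This closing is quadratic, with $|a|=3A/16+\mathcal O(A^2)$, so the singular part has the form \eqref{eq:quadratic}.

For large $\omega$ the ordinary gap closes at $\Gamma$ at an amplitude $A_c$ near the first zero of $J_0$. This closing is cubic, with $c>0$ of order $\omega^{-2}$ and $m\approx3J_1(A_c)(A-A_c)$. Equation~\eqref{eq:cubic} holds with
\begin{align}
\lim_{\omega\to\infty}|Y(0)|=\frac1{16}\ .
\label{eq:sixteenth}
\end{align}
For all sufficiently large $\omega$, the Hall conductance is therefore continuously differentiable at $A_c$ and has a $3/2$-power singularity for $A>A_c$. Resolving it requires $|A-A_c|\ll\omega^{-2}$, a scale that the first order of the high-frequency expansion does not capture.

\section{Discussion}\label{sec:discussion}

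\subsection{Universality}

For regular initial states, the form of the singularity depends only on the type of closing. It is independent of the frequency, the number of bands, and the gap that closes. The scalar $\epsilon_0$ never enters, so a tilt of the bands has no effect. Higher-order touchings are also known to define universality classes of the equilibrium Berry curvature \cite{chen}. The non-equilibrium laws \eqref{eq:summary} involve in addition the variation of the initial state around the closing point.

The amplitudes are not universal. In Refs.~\cite{wsk,sw} the prefactor of the logarithm is expressed through the jump of the Chern number and the initial gap, and in the driven case the ratio of band widths. Equation~\eqref{eq:kappa} contains this as a special case and adds the connection $\vec b_j$.

Reference~\cite{sw} also asks whether a ramp across a gap closing can change the singularity. A finite ramp preserves regularity, so it affects only the amplitudes. Likewise, any non-zero initial temperature makes the state regular and replaces the jump \eqref{eq:jump} by the law \eqref{eq:conic}.

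The results concern the dephased Hall conductance \eqref{eq:hall} of a clean, non-interacting lattice. They do not cover disorder or finite observation times. They also exclude closings outside section~\ref{sec:generic}, such as nodal lines or threefold degeneracies, which require fine-tuning or further symmetries.

\subsection{Conclusion}

We reduced the singular part of the non-equilibrium Hall conductance to an integral of a ratio of analytic functions, without approximating the drive. Evaluating it gave the singularities and their amplitudes for conic, quadratic, and cubic closings, in eqs.~\eqref{eq:conic}, \eqref{eq:quadratic}, and \eqref{eq:cubic}. For gapless initial states we obtained the exact jump \eqref{eq:jump} and its sharp bound. The shaken honeycomb lattice realizes all three types of closing, so they can be compared in a single system by varying the amplitude and the frequency.

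\appendix

\section{Choice of the basis}\label{app:frame}

Let $\Pi(\vec k,\lambda)$ be the spectral projector of the pair. Let $W_0$ be an orthonormal basis of its range at $(\vec k_0,\lambda_c)$. Then
\begin{align}
W=\Pi W_0\Big(\overline{W_0^\dagger\Pi W_0}\Big)^{-1/2}
\end{align}
is an analytic orthonormal basis nearby.

Two Floquet modes satisfy
\begin{align}
\langle\phi_1(t)|\phi_2(t)\rangle=e^{\im(\epsilon_2-\epsilon_1)t}\langle\phi_1(0)|\phi_2(0)\rangle\ .
\end{align}
For $|\epsilon_2-\epsilon_1|<\omega$, periodicity forces this overlap to be constant. Hence $W^\dagger W=\overline{W^\dagger W}=1$ at every time.

If eq.~\eqref{eq:sym} holds, define $(\mathcal V\phi)(t)=V\phi(t-\tau)$. Then $\mathcal V^n=1$ and $\mathcal VQ(\vec q)\mathcal V^\dagger=Q(R\vec q)$. Choose $W_0$ with $\mathcal VW_0=W_0\Lambda$ and $\Lambda$ diagonal. It follows that $\mathcal VW(\vec q)=W(R\vec q)\Lambda$. Under $R$, the matrices $\vec h\cdot\vec\sigma$ and $\vec B\cdot\vec\sigma$ and the connection one-form are therefore conjugated by $\Lambda$. This is the transformation law used in section~\ref{sec:generic}.

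Finally, multiply $W$ from the right by the unitary matrix that describes parallel transport along the ray from $\vec k_0$. This matrix solves a linear differential equation with analytic coefficients, so it is analytic. By uniqueness of the solution it respects the symmetry. The new connection has $\vec b_u=0$, and hence $\partial_u\vec b_\varphi=\vec B/2$, which is eq.~\eqref{eq:radial}.

\section{The radial integral}\label{app:residue}

Choose $u_0$ so small that $M$ and $E$ are analytic for $|u|\le2u_0$ and that $E(u,0)$ vanishes there only at $u=0$. For small $m$, Rouch\'e's theorem places all zeros in $|u|<u_0/2$. The function
\begin{align}
\frac ME-\sum_\nu\frac{r_\nu}{u-u_\nu}
\end{align}
equals the Cauchy integral of $M/E$ over $|u|=2u_0$, so it is analytic in $(u,m)$.

Each pole term integrates to $r_\nu[\Log(u_0-u_\nu)-\Log(-u_\nu)]$. The sum
\begin{align}
\sum_\nu r_\nu\Log(u_0-u_\nu)=\oint_{|u|=u_0/2}\frac{du}{2\pi\im}\,\frac ME\Log(u_0-u)
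\end{align}
is also analytic in $m$. This proves eq.~\eqref{eq:residue}. By compactness, all neighborhoods can be chosen uniformly in $\varphi$, so the subsequent angular integration preserves analyticity.

\section{Gap closings of the honeycomb lattice}\label{app:honey}

The Fourier series of eq.~\eqref{eq:honey} is
\begin{align}
d=-\sum_je^{\im\vec k\cdot\vec\delta_j}\sum_\mu J_\mu(A)e^{-\im\mu(\omega t+\vartheta_j)}\ .
\end{align}
Let $G=G_x+\im G_y$ be the zero-mean antiderivative of $d-\bar d$. For large $\omega$ we use the van Vleck expansion \cite{eckardt}, in which
\begin{align}
W=\exp\big[-\im(G_x\sigma^x+G_y\sigma^y)+\mathcal O(\omega^{-2})\big]\ .
\end{align}
This expansion respects eq.~\eqref{eq:sym}, and its error estimates also hold for derivatives in $\vec k$ and $A$. Since $\bar G=0$, we have $\vec b_j=\mathcal O(\omega^{-2})$.

\subsection{The $K$-points}

Up to a rotation of order $\omega^{-2}$, the direction $\hat y$ is $\sgn J_0$ times the undriven Bloch vector. The limit $\vec s_*$ is the undriven Bloch vector rotated about an in-plane axis by $2|G(t^*)|$, to the same accuracy. Therefore
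\begin{align}
\langle\vec s_*\cdot\hat y\rangle=\sgn(J_0)\,\big[1-|G(t^*)|^2+\mathcal O(\omega^{-3})\big]\ .
\end{align}
At $\vec k=(0,\pm4\pi/3\sqrt3)$ the sum over $j$ has modulus $3$ for $\mu\equiv\mp1\pmod3$ and vanishes otherwise. Hence $\overline{|G|^2}=9\omega^{-2}\sum_{\mu\ge1,\,3\nmid\mu}J_\mu^2/\mu^2$. The two valleys are related by the rotation by $\pi$ combined with a shift by $T/2$, and contribute equally on average. This gives eq.~\eqref{eq:jumpHF}.

\subsection{The $\pi$-gap at $\Gamma$}

At $A=0$ and $\omega=6$, the modes $|\sigma^x{=}1\rangle$ and $e^{-\im\omega t}|\sigma^x{=}{-1}\rangle$ are degenerate at $-\omega/2$. Their symmetry eigenvalues differ by $\ell=2$, and their splitting changes linearly with $\omega$.

Near $\Gamma$ we have $d_y=-\frac18\operatorname{Re}(k_+-A_+)^3+\ldots$, with $k_+=k_x+\im k_y$ and $A_+=\im Ae^{-\im\omega t}$. The term linear in $A$ couples the two modes with amplitude $3Ak^2/16$. The $\vec k$-dependence of the undriven eigenvectors contributes only at order $k^4$.

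\subsection{The gap at $\Gamma$ near the first zero of $J_0$}

The two modes have symmetry eigenvalues $\pm1$, so $\ell=3$. The mass axis of the normal form is here the $\sigma^x$ direction. For $J_0=\mathcal O(\omega^{-2})$, the transformation generated by $G$ gives
\begin{align}
h_x+\im h_y&=\bar d+\overline{G^2d^*}+\mathcal O(\omega^{-3})\ ,\\
h_z&=-\operatorname{Im}\overline{G^*d}+\mathcal O(\omega^{-3})\ .
\end{align}
The effective Hamiltonian of this model has also been studied to second order in Ref.~\cite{mikami}. Inserting the Fourier series yields, to this accuracy,
\begin{align}
h_x+\im h_y&=t_1\sum_je^{\im\vec k\cdot\vec\delta_j}+t_3\sum_je^{-2\im\vec k\cdot\vec\delta_j}\nonumber\\
&\quad+t_4\sum_{j\ne l}e^{\im\vec k\cdot(2\vec\delta_j-\vec\delta_l)}\ ,\\
|h_z|&=\frac{4S_0}\omega\Big|\sum_j\sin\big(\vec k\cdot(\vec\delta_{j+1}-\vec\delta_j)\big)\Big|\ .
\end{align}
Here $\vec\delta_4=\vec\delta_1$, $t_1=-J_0+\mathcal O(\omega^{-2})$, $t_3=2S_-/\omega^2$, and $t_4=S_+/\omega^2$, with
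\begin{align}
S_0&=\sum_{\mu\ge1}\frac{J_\mu^2}\mu\sin\frac{2\pi\mu}3\ ,\\
S_\pm&=\sum_{\mu,\nu,\mu+\nu\ne0}\frac{J_\mu J_\nu J_{\mu+\nu}}{\mu\nu}\cos\frac{2\pi(\mu\pm\nu)}3\ .
\end{align}

At the first zero of $J_0$ the tabulated values of $J_1,\dots,J_5$ are $0.5191$, $0.4318$, $0.1990$, $0.0647$, $0.0164$. They give $S_0\approx0.15$ and
\begin{align}
S_-&=4J_1^2J_2-\tfrac43J_1J_2J_3-\tfrac43J_1J_3J_4+\ldots\approx0.40\ ,\nonumber\\
S_+&=-2J_1^2J_2+\tfrac53J_1J_2J_3+\tfrac16J_1J_3J_4+\ldots\approx-0.16\ .\nonumber
\end{align}
The omitted terms contribute less than $0.003$ to each sum.

The mass $m=3(t_1+t_3+2t_4)+\mathcal O(\omega^{-3})$ has slope $3J_1+\mathcal O(\omega^{-2})$ in $A$. At its zero, the leading terms in $k$ and $1/\omega$ are
\begin{align}
h_x&=-ck^2\ ,\qquad c=\frac{9(S_-+2S_+)}{2\omega^2}>0\ ,\nonumber\\
h_y&=-\frac{9(S_--S_+)}{4\omega^2}\,k^3\cos3\varphi\ ,\nonumber\\
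h_z&=\pm\frac{3\sqrt3S_0}{2\omega}\,k^3\sin3\varphi\ .
\end{align}
Both cubic coefficients are non-zero, which is the condition $|a|\ne|a'|$. The closing is therefore non-degenerate for all sufficiently large $\omega$.

No other gap closes at $A_c$. The leading term of $h_z$ vanishes only on lines equivalent to $k_y=0$. On that line, with $x=e^{3\im k_x/2}$,
\begin{align}
|h_x+\im h_y|=|x-1|^2\,\big|(t_3+2t_4)x+2t_4\big|\ .
\end{align}
Since $|t_3+2t_4|\ne2|t_4|$, this vanishes only at $\Gamma$. The vector $(\omega^2h_x,\omega^2h_y,\omega h_z)$ converges to these leading terms with all derivatives, and its first component has a non-degenerate maximum of value zero at $\Gamma$. The exact $\vec h$ therefore has no other zero for large $\omega$.

It remains to evaluate eq.~\eqref{eq:Y}. The undriven Bloch vector is $(-1,-k^3\cos3\varphi/24,0)$ to third order in $k$, and $\vec s$ differs from it by $\mathcal O(\omega^{-1})$. Thus $s_2=\mathcal O(\omega^{-1})$, while $B_0=\mathcal O(\omega^{-2})$ and $g=\mathcal O(\omega^{-1})$. The product $g^2\psi'$ is a constant of order $\omega^{-3}$, which implies $\int d\varphi\,g|\psi'|=\mathcal O(\omega^{-2}\ln\omega)$. After division by $|c|$, the terms with $s_2$ and $B_0$ vanish for $\omega\to\infty$.

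The remaining term is $\frac18\int p_1\,d\psi$. In the limit, $\psi$ changes only at the six angles where $\sin3\varphi=0$, by $\pi$ at each. Every such angle contributes $\pm\frac1{24}\int_0^\pi\sin\beta\,d\beta=\pm\frac1{12}$ to the integral, always with the same sign. The total is $|Y(0)|\to\frac18\cdot\frac6{12}$, which is eq.~\eqref{eq:sixteenth}.

\begin{thebibliography}{99}
\bibitem{tknn} D. J. Thouless, M. Kohmoto, M. P. Nightingale, and M. den Nijs, Phys. Rev. Lett. \textbf{49}, 405 (1982).
\bibitem{haldane} F. D. M. Haldane, Phys. Rev. Lett. \textbf{61}, 2015 (1988).
\bibitem{oka} T. Oka and H. Aoki, Phys. Rev. B \textbf{79}, 081406(R) (2009).
\bibitem{jotzu} G. Jotzu \emph{et al.}, Nature \textbf{515}, 237 (2014).
\bibitem{rudner} M. S. Rudner, N. H. Lindner, E. Berg, and M. Levin, Phys. Rev. X \textbf{3}, 031005 (2013).
\bibitem{dehghani} H. Dehghani, T. Oka, and A. Mitra, Phys. Rev. B \textbf{91}, 155422 (2015).
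\bibitem{unal} F. N. \"Unal, E. J. Mueller, and M. \"O. Oktel, arXiv:1608.04395.
\bibitem{caio} M. D. Caio, N. R. Cooper, and M. J. Bhaseen, Phys. Rev. B \textbf{94}, 155104 (2016).
\bibitem{wk} P. Wang and S. Kehrein, arXiv:1504.05689.
\bibitem{wsk} P. Wang, M. Schmitt, and S. Kehrein, Phys. Rev. B \textbf{93}, 085134 (2016).
\bibitem{sw} M. Schmitt and P. Wang, arXiv:1703.01113.
\bibitem{kundu} A. Kundu, H. A. Fertig, and B. Seradjeh, Phys. Rev. Lett. \textbf{113}, 236803 (2014).
\bibitem{sambe} H. Sambe, Phys. Rev. A \textbf{7}, 2203 (1973).
\bibitem{kato} T. Kato, \emph{Perturbation Theory for Linear Operators} (Springer, Berlin, 1976), Chap. VII.
\bibitem{morimoto} T. Morimoto, H. C. Po, and A. Vishwanath, Phys. Rev. B \textbf{95}, 195155 (2017).
\bibitem{fang} C. Fang, M. J. Gilbert, X. Dai, and B. A. Bernevig, Phys. Rev. Lett. \textbf{108}, 266802 (2012).
\bibitem{chen} W. Chen and A. P. Schnyder, arXiv:1901.11468.
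\bibitem{eckardt} A. Eckardt and E. Anisimovas, New J. Phys. \textbf{17}, 093039 (2015).
\bibitem{mikami} T. Mikami, S. Kitamura, K. Yasuda, N. Tsuji, T. Oka, and H. Aoki, Phys. Rev. B \textbf{93}, 144307 (2016).
\end{thebibliography}

\end{document}
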